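\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}

\begin{document}

\title{Approximating the ground-state energy of quantum spin Hamiltonians on planar graphs
with arbitrary couplings: an algorithm and a doubly exponential lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic classical algorithm that approximates the ground-state energy of any
traceless $2$-local Hamiltonian of $n$ qubits on a planar graph with relative error $\epsilon$ in
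time $2^{2^{O(1/\epsilon)}}n\log n$. Neither the degree of the graph nor the strengths of the
couplings are restricted. Earlier schemes either needed a bounded degree or had an additive error
proportional to $n$ times the largest coupling. We also show that the double exponential cannot be
avoided. The problem is NP-hard for $\epsilon=(\log n)^{-c}$, where $c$ is a constant, even on planar
graphs of bounded degree. Under the Exponential Time Hypothesis there is therefore a $\gamma>0$ such
that no scheme runs in time $2^{2^{\epsilon^{-\gamma}}}\poly(n)$. In contrast, a single exponential
suffices for classical spins, and for quantum spins with couplings of comparable strength.
\end{abstract}

\section{Introduction}

The couplings of a disordered magnet can differ in sign, in direction and by many orders of
magnitude. Finding the ground-state energy of such a system precisely is hard even if its
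interaction graph is planar: the problem is NP-hard for classical spins in a field \cite{Barahona}
and QMA-complete for qubits \cite{OT}. In this paper we ask how long it takes to find this energy up
to a small relative error when nothing but planarity is assumed.

We begin by stating the problem. Put one qubit at each of the $n$ vertices of a simple graph
$G=(V,E)$ and consider the quantum Ising spin glass Hamiltonian
\begin{equation}\label{eq:H}
H=\sum_{(u,v)\in E}Q_{u,v}+\sum_{u\in V}L_u,\qquad
Q_{u,v}=\sum_{a,b=1}^3 J_{uv}^{ab}\,\sigma^a_u\sigma^b_v,\qquad
L_u=\sum_{a=1}^3 h_u^a\,\sigma_u^a .
\end{equation}
Here $\sigma^1,\sigma^2,\sigma^3$ are the Pauli operators $X,Y,Z$, and the coefficients are arbitrary
rational numbers. Every traceless $2$-local qubit Hamiltonian with rational Pauli coefficients has
this form. We write $\lambda(H)$ for the smallest eigenvalue. A polynomial time approximation scheme
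(PTAS) computes $\lambda(H)$ with error at most $\epsilon|\lambda(H)|$, in a time that is polynomial
in the input size for each fixed $\epsilon>0$.

Bansal, Bravyi and Terhal \cite{BBT} found a PTAS with running time $n2^{O(1/\epsilon)}$ for
classical spins on any planar graph. For qubits they obtained time $n2^{\Delta^{O(1/\epsilon)}}$ on
planar graphs of maximum degree $\Delta$, and a PTAS for star graphs whose couplings lie between two
positive constants. They asked whether the general planar quantum problem has a PTAS. Brand\~ao and
Harrow \cite{BH} removed the degree bound using monogamy of entanglement. Bergamaschi \cite{Berg}
then reduced the running time to $\poly(n)+n2^{\poly(1/\epsilon)}$ and extended the result to graphs
that exclude a fixed minor.

The schemes of \cite{BH,Berg} have an \emph{additive} error of order $\epsilon nJ_{\max}$, where
$J_{\max}$ is the largest norm of a term. This answers the question of \cite{BBT} when the average
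coupling is comparable to the largest one. In general, however, $|\lambda(H)|$ can be as small as
$O(J_{\max})$, and then the guarantee is empty. To our knowledge no PTAS was known that allows
unbounded degree and arbitrary couplings together. Nor was it known whether the single exponential
of \cite{Berg} is attainable for arbitrary couplings, even at bounded degree.

We settle both points. Theorem~\ref{thm:ptas} gives a PTAS for all Hamiltonians~(\ref{eq:H}) on
planar graphs, with running time $2^{2^{O(1/\epsilon)}}n\log n$. It extends to graphs that exclude a
fixed minor. Theorem~\ref{thm:hard} shows that relative error $1/\poly(\log n)$ is already NP-hard.
Assuming the Exponential Time Hypothesis (ETH) \cite{IP}, the best possible dependence on $\epsilon$
is thus $2^{2^{(1/\epsilon)^{\Theta(1)}}}$.

The idea of the algorithm, see Section~\ref{sec:alg}, is to sort the qubits by energy scale. The
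scale of a qubit is the total strength of the terms acting on it. We cut the logarithmic axis of
scales into bands of width $O(1/\epsilon)$ and show that, on any graph, entanglement between
different bands is worth only an $O(\epsilon)$ fraction of the total strength. The proof uses the
conditioning method of \cite{BH}, which goes back to \cite{BRS,RT}. The new ingredient is that each
qubit is measured with its own probability, which decays exponentially with its distance from the
top of its band. Inside a band the scales are comparable, so planar separators cut the band into
clusters of constant size. As in \cite{BH,Berg}, what remains is a classical problem to which the
technique of Baker \cite{Baker} applies.

The lower bound, see Section~\ref{sec:hard}, comes from a binary tree whose couplings halve at each
level. The leaves store a Max-Cut instance and a candidate solution. Local terms force each node to
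hold a superposition of the data below it, and a single term at the root then evaluates the whole
cut by interference. All levels carry comparable total weight and there are only logarithmically
many of them, so the relative energy gap is $1/\poly(\log n)$. Perturbation gadgets turn this into a
planar $2$-local Hamiltonian.

\section{Quantum Hamiltonians on Planar Graphs with Arbitrary Couplings}\label{sec:alg}

Our goal in this section is the following theorem. Running times count arithmetic operations.

\begin{theorem}\label{thm:ptas}
There is a deterministic algorithm that takes $0<\epsilon<1$ and a Hamiltonian~(\ref{eq:H}) on a
planar graph, runs in time $2^{2^{O(1/\epsilon)}}n\log n$, and outputs a state $\rho$ and its energy,
with
\[
\lambda(H)\le \Tr(H\rho)\le\lambda(H)+\epsilon|\lambda(H)|.
\]
The state is a tensor product over clusters of $2^{O(1/\epsilon)}$ qubits. For graphs excluding any
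fixed minor the same holds in time $2^{2^{O(1/\epsilon)}}\poly(n)$.
\end{theorem}

We regard $J_{uv}$ as a $3\times3$ matrix, with $J_{vu}=J_{uv}^T$, and define
\[
w_{uv}=\sum_{a,b}|J_{uv}^{ab}|,\qquad d_u=\sum_a|h_u^a|+\sum_{v}w_{uv},\qquad
W=\sum_{(u,v)\in E}w_{uv},\qquad D=\sum_u d_u .
\]
We call $d_u$ the \emph{scale} of $u$. Edges with $w_{uv}=0$ and qubits with $d_u=0$ are discarded.
Note that $\|Q_{u,v}\|\le w_{uv}$ and $\|J_{uv}\|\le\|J_{uv}\|_F\le w_{uv}\le3\|J_{uv}\|_F$, where
$\|\cdot\|_F$ is the Frobenius norm. If qubits $u,v$ are uncorrelated and have Bloch vectors
$r_u,r_v$, then $Q_{u,v}$ has expectation $r_u^TJ_{uv}r_v$. For a partition $\calP$ of $V$, let
$\lambda_\calP(H)$ be the minimum energy of a state that is a tensor product over the parts.

\subsection{The Ground-State Energy Is Extensive}

We first show that an error $O(\epsilon D)$ is a relative error $O(\epsilon)$. For planar graphs
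this is Theorem~2 of \cite{BBT}, up to constants. The following proof also covers other sparse
graphs.

\begin{lemma}\label{lem:ext}
If the vertices can be ordered so that each has at most $g\ge1$ earlier neighbors, then
$D=O(g^2)\,|\lambda(H)|$.
\end{lemma}

\begin{proof}
Choose independent vectors $\xi_u$ uniformly from the six signed coordinate vectors of
$\mathbb{R}^3$. Put $\eta=1/(54g)$ and consider the product state with Bloch vectors
\[
r_v=\tfrac12(\xi_v-\eta f_v),\qquad f_v=\frac1g\sum_{u<v,\ (u,v)\in E}\frac{J_{vu}\xi_u}{w_{uv}} .
\]
We have $|f_v|\le1$, so $|r_v|\le 1$. The linear terms average to zero. For an edge with $u<v$ the
vector $r_u$ is independent of $\xi_v$, and hence
\[
4\,\EE\, r_u^TJ_{uv}r_v=-\eta\,\frac{\|J_{uv}\|_F^2}{3g\,w_{uv}}+\eta^2\,\EE f_u^TJ_{uv}f_v
\le\Big(\eta^2-\frac{\eta}{27g}\Big)w_{uv}=-\eta^2w_{uv}.
\]
Thus $\lambda(H)\le-\eta^2W/4$. Putting every qubit in the ground state of $L_u$ gives
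$\lambda(H)\le W-(D-2W)/2$, that is, $D\le4W+2|\lambda(H)|$. The two bounds prove the lemma.
\end{proof}

One can take $g=5$ for planar graphs, and $g=O(1)$ for graphs excluding a fixed minor \cite{Mader}.

\subsection{Removing the Entanglement Between Energy Scales}

Fix an integer $k\ge1$ and a \emph{shift} $j\in\{0,\ldots,k-1\}$. Define integers $b_u,s_u$ by
\[
\lceil\log_4 d_u\rceil+j=k\,b_u+s_u,\qquad 0\le s_u\le k-1 .
\]
A \emph{band} is the set of all vertices with a given value of $b_u$. Scales in the same band differ
by a factor of at most $4^k$. Let $\mathcal{B}_j$ be the partition into bands. The following result
is the key to the algorithm, and it holds on every graph.

\begin{theorem}\label{thm:bands}
There is a shift $j$ such that $\lambda_{\mathcal{B}_j}(H)\le\lambda(H)+4D/k$.
\end{theorem}

We start with a version of the conditioning argument of \cite{BH} in which the measurement
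probabilities are free parameters. As in \cite{BRS}, progress is measured by a variance.

\begin{lemma}\label{lem:cond}
Let $\calP$ be a partition of $V$. Direct each edge that joins different parts in an arbitrary way,
and write $u\to v$ for these directed edges. For any numbers $0<p_u\le1$,
\[
\lambda_\calP(H)\le\lambda(H)+\frac13\sum_up_ud_u
+\sqrt3\sum_v\Big(\sum_{u:\,u\to v}\frac{w_{uv}^2}{p_u}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a ground state. For $S\subseteq V$, measure each qubit of $S$ in an independent, uniformly random
Pauli basis. Let $\rho^S$ be the resulting random state of all $n$ qubits, conditioned on the bases
and the outcomes. Denote its Bloch vectors by $r_v$ and its covariances by
$C_{uv}^{ab}=\la\sigma_u^a\sigma_v^b\ra-r_u^ar_v^b$. Put
\[
\Phi_v(S)=\EE\,|r_v|^2\in[0,1],\qquad \Gamma_{uv}(S)=\EE\,\|C_{uv}\|_F^2 .
\]
Let $u,v\notin S$ be distinct. Suppose that we measure $\sigma^a_u$ in a fixed state $\rho^S$,
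obtaining an outcome $s=\pm1$ and a new Bloch vector $r_v'$. Averaging over $s$ gives $\EE\,r_v'=r_v$
and $\EE[s\,(r_v'-r_v)^b]=C_{uv}^{ab}$. By the Cauchy--Schwarz inequality,
$\EE|r_v'|^2-|r_v|^2=\EE|r_v'-r_v|^2\ge\sum_b(C^{ab}_{uv})^2$. Averaging over $a$ and $\rho^S$ we get
\begin{equation}\label{eq:inc}
\Phi_v(S\cup\{u\})-\Phi_v(S)\ge\tfrac13\Gamma_{uv}(S).
\end{equation}

For $t\in[0,1]$ let $S_t$ contain each $u$ independently with probability $tp_u$. The quantity
$\EE\,\Phi_v(S_t\setminus\{v\})$ is multilinear in these probabilities. The chain rule and
Eq.~(\ref{eq:inc}) give
\[
\frac{d}{dt}\,\EE\,\Phi_v(S_t\setminus\{v\})\ge\frac13\sum_{u\ne v}p_u\,\EE\,\Gamma_{uv}(S_t\setminus\{u,v\})
\ge\frac13\sum_{u\ne v}p_u\,\EE\,\Gamma_{uv}(S_t).
\]
The last step holds because a measured qubit is in a pure state, so that $\Gamma_{uv}(S)=0$ if $S$
contains $u$ or $v$. Now choose $t$ uniformly from $[0,1]$ and let $\rho=\rho^{S_t}$. Integrating over
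$t$ shows that the covariances of $\rho$ obey
\begin{equation}\label{eq:budget}
\sum_{u\ne v}p_u\,\EE\|C_{uv}\|_F^2\le3\qquad\mbox{for every }v .
\end{equation}

For fixed $t$, the measurements multiply the average expectation value of a Pauli string by a factor
$1-\frac23tp_u$ for each qubit $u$ in its support. Since $\EE\,t=1/2$, it follows that
$\EE\Tr(H\rho)\le\lambda(H)+\frac13\sum_up_ud_u$. Finally, replace $\rho$ by the tensor product of its
reduced states on the parts of $\calP$. Only the directed edges are affected. The energy of an edge
$u\to v$ changes by $|\sum_{a,b}J_{uv}^{ab}C_{uv}^{ab}|\le w_{uv}\|C_{uv}\|_F$. For each $v$, the
Cauchy--Schwarz inequality and Eq.~(\ref{eq:budget}) give
\[
\EE\sum_{u:\,u\to v}w_{uv}\|C_{uv}\|_F\le\sqrt3\Big(\sum_{u:\,u\to v}w_{uv}^2/p_u\Big)^{1/2}.
\]
The claimed bound therefore holds on average, and so it holds for some realization.
\end{proof}

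\begin{proof}[Proof of Theorem~\ref{thm:bands}]
Direct the edges from lower to higher bands and choose $p_u=4^{s_u+1-k}$. If $u\to v$ then
$b_u+1\le b_v$, and thus
\[
\frac{w_{uv}}{p_u}\le d_u4^{k-1-s_u}\le4^{k(b_u+1)-1-j}\le4^{kb_v-1-j}<4^{-s_v}d_v .
\]
Hence $\sum_{u:\,u\to v}w_{uv}^2/p_u\le4^{-s_v}d_v^2$, and Lemma~\ref{lem:cond} yields
\[
\lambda_{\mathcal{B}_j}(H)-\lambda(H)\le\sum_ud_u\Big(\tfrac13\,4^{s_u+1-k}+\sqrt3\;2^{-s_u}\Big).
\]
As $j$ runs over all shifts, each $s_u$ takes every value in $\{0,\ldots,k-1\}$ once. The right-hand
side therefore averages to at most $(4/9+2\sqrt3)D/k<4D/k$.
\end{proof}

\subsection{The Approximation Algorithm}

We use two known ways of decomposing a graph with $N$ vertices that is planar or excludes a fixed
minor.
\begin{itemize}
\item[(A)] For any $K\ge1$ one can remove $O(N/\sqrt K)$ vertices so that every remaining component
has at most $K$ vertices. This takes time $O(N\log N)$ for planar graphs \cite{LT}, and polynomial
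time in general by recursive use of the separators of \cite{AST}.
\item[(B)] For any $k\ge 2$ there are $k$ disjoint sets of edges such that removing any one of them
leaves a graph of tree-width $O(k)$. They can be found in linear time for planar graphs \cite{Baker},
and in polynomial time in general \cite{DHK}.
\end{itemize}
A tree decomposition of width $O(k)$ can be found in time $2^{O(k^3)}N$ \cite{Bod}. Given one,
dynamic programming minimizes any sum of vertex and edge functions of variables with $q$ values in
time $q^{O(k)}N$.

The algorithm performs the three steps below for every shift $j$ and returns the best state found.
We analyze it for the shift provided by Theorem~\ref{thm:bands}.

\paragraph{Forming clusters.}
Apply (A) to the subgraph induced by each band $B$, with $K=O(k^216^k)$ large enough that the removed
set $X_B$ has at most $|B|/(k4^k)$ vertices. Scales in $B$ differ by a factor of at most $4^k$, so
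$\sum_{u\in X_B}d_u\le\frac1k\sum_{u\in B}d_u$. Let $\calP$ consist of the remaining components and of
the removed vertices as singletons. We call its parts \emph{clusters}. They are connected and have at
most $K$ vertices.

Take an optimal product state over the bands and replace it by the product of its reduced states on
the clusters. An edge is affected only if it touches some $X_B$, and its energy changes by at most
$2w_{uv}$. Therefore
\begin{equation}\label{eq:cluster}
\lambda_\calP(H)\le\lambda(H)+6D/k .
\end{equation}

\paragraph{Reducing to a classical problem.}
Fix a set of $O(k^3)$ points in the unit ball of $\mathbb{R}^3$ such that every point of the ball is
within distance $1/k$ of one of them. A \emph{label} $y_C$ of a cluster $C$ assigns one of these
points $y_u$ to each $u\in C$. There are at most $q=(2k)^{O(K)}$ labels. Let $H_C$ be the sum of the
terms of $H$ inside $C$. For each label, minimize
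\begin{equation}\label{eq:convex}
\Tr(H_C\rho_C)+\sum_{u\in C}d_u\,|r_u(\rho_C)-y_u|
\end{equation}
over density matrices $\rho_C$, with additive error $\frac1k\sum_{u\in C}d_u$. Here $r_u(\rho_C)$ is
the Bloch vector of $u$. After division by $\sum_{u\in C}d_u$ the objective is convex and
$O(1)$-Lipschitz in trace norm, so the ellipsoid method \cite{GLS} does this in time $\poly(2^K,k)$.
Let $\rho_C(y_C)$ be the state found and $f_C(y_C)$ its value. Define
\[
F(y)=\sum_Cf_C(y_C)+\sum_{(u,v)\ \mathrm{between\ clusters}}y_u^TJ_{uv}y_v .
\]
For vectors in the unit ball we have
$|r_u^TJ_{uv}r_v-y_u^TJ_{uv}y_v|\le w_{uv}(|r_u-y_u|+|r_v-y_v|)$. Summed over the edges, these errors
are at most the penalties in Eq.~(\ref{eq:convex}). Hence
\begin{equation}\label{eq:F}
\Tr\Big(H\bigotimes_C\rho_C(y_C)\Big)\le F(y)\quad\mbox{for all }y,\qquad
\min_yF(y)\le\lambda_\calP(H)+3D/k .
\end{equation}
For the second inequality, round the Bloch vectors of an optimal product state over $\calP$ to the
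nearest allowed points. The penalties, the rounding of the edges and the error of the convex programs
then cost at most $D/k$ each.

\paragraph{Solving the classical problem.}
The function $F$ is a sum of vertex and edge functions on the graph obtained by contracting each
cluster. Since clusters are connected, this graph is a minor of $G$, and (B) applies to it. Give each
of its edges the total weight $w_{uv}$ of the edges it represents. One of the $k$ sets in (B) has
weight at most $W/k\le D/(2k)$. Dropping it changes $F$ by at most $D/(2k)$ at every $y$. Minimizing
the rest exactly gives labels with $F(y)\le\min F+D/k$.

\medskip
By Eqs.~(\ref{eq:cluster},\ref{eq:F}) the state $\bigotimes_C\rho_C(y_C)$ has energy at most
$\lambda(H)+10D/k$. By Lemma~\ref{lem:ext}, some $k=O(1/\epsilon)$ makes the error at most
$\epsilon|\lambda(H)|$. The convex programs and the dynamic programming take time
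$q^{O(k)}n=2^{2^{O(k)}}n$. For planar graphs, sorting the scales and applying (A) take time
$O(n\log n)$ for each shift. For other minor-free graphs the decompositions take polynomial time. This
proves Theorem~\ref{thm:ptas}.

\section{Hardness of Approximation on Planar Graphs with Bounded Degree}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There are constants $c$ and $\Delta$ such that it is NP-hard to approximate $\lambda(H)$ with relative
error $(\log_2 n)^{-c}$ for Hamiltonians~(\ref{eq:H}) on planar graphs of maximum degree $\Delta$.
Consequently, under ETH, no approximation scheme for these Hamiltonians runs in time
$2^{2^{\epsilon^{-\gamma}}}\poly(n)$, where $\gamma=1/(2c)$.
\end{theorem}

The rest of this section is devoted to the proof. We reduce from Max-Cut on graphs $\Gamma$ of maximum
degree $3$. There is a constant $\delta_0>0$ such that estimating the maximum cut of such a graph
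within $\delta_0|V(\Gamma)|$ is NP-hard \cite{ALMSS,AK}. Fix a rational constant
$0<\delta\le\min(1,\delta_0/40)$.

Add isolated vertices to $\Gamma$ until it has $2^{m-2}<2|V(\Gamma)|$ vertices, and name them by
strings of $m-2$ bits. Give each vertex $v$ four \emph{ports}, namely the strings $i\in\{0,1\}^m$ that
begin with $v$. Attach the two ends of each edge to unused ports. This defines an involution $\pi$ of
$\{0,1\}^m$ that exchanges the two ports of each edge and fixes the other ports. For an assignment $z$
of bits to the vertices, let $z_i$ be the bit of the vertex containing port $i$. Then
\begin{equation}\label{eq:opt}
\OPT=\max_z\ \Pr_i\,[z_i\ne z_{\pi(i)}]=2^{1-m}\,\mathrm{MaxCut}(\Gamma),
\end{equation}
where $i$ is uniformly distributed. It is NP-hard to estimate $\OPT$ within $10\delta$.

\subsection{A Hamiltonian on a Binary Tree}

Consider the binary tree whose nodes are the bit strings $x$ of length $|x|\le m$. Its leaves are the
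ports, and its nodes of depth $m-2$ are the vertices of $\Gamma$. A \emph{record} at $x$ is a register
of qubits with basis states $|y,p,b\ra$, where
\[
y\in\{0,1\}^{m-|x|},\qquad p\in\{0,1\}^m,\qquad b\in\{0,1\}.
\]
It should be read as the statement that port $xy$ has partner $p$ and bit $b$. Set
\[
\kappa=324\,m/\delta^4,\qquad k=\lceil\kappa m/\delta\rceil .
\]
Every internal node $x$ holds $k$ records $R_{x,1},\ldots,R_{x,k}$, and every leaf $i$ holds one
record $R_{i,1}$. Every node of depth $m-2$ holds one more qubit. These extra qubits store the
assignment $z$.

For each internal node $x$ define three unitary operators.
\begin{itemize}
\item $F_x$ reads the first bit $a$ of $R_{x,1}$ and swaps the rest of $R_{x,1}$ with the record
$R_{xa,1}$ of the child $xa$.
\item $C_x$ shifts the $k$ records of $x$ cyclically, moving record $j+1$ to position $j$.
\item $B_x=\exp(\mathrm{i}\bar Z_x)$, where $\bar Z_x$ is the average of the $k$ operators $Z$ acting
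on the first bits of $R_{x,1},\ldots,R_{x,k}$.
\end{itemize}
For a leaf $i$ let $N_i$ be the diagonal operator equal to the Hamming distance between the content
$(p,b)$ of its record and $(\pi(i),z_i)$. It is a sum of $m$ one-qubit terms and one two-qubit term.
Finally, let $S$ be the Hermitian unitary that acts on the first record of the root by
$|y,p,b\ra\mapsto|p,y,1-b\ra$. Writing $\calE(U)=(I-U)^\dagger(I-U)=2I-U-U^\dagger$, we define
\[
H_{\rm pen}=\sum_{|x|<m}2^{-|x|}\big[\calE(F_x)+k^2\calE(C_x)+\calE(B_x)\big]+2^{-m}\sum_iN_i,
\qquad H_{\rm tree}=\kappa H_{\rm pen}-S .
\]
Testing a superposition of addressed data with a single permutation is an idea from the study of
quantum proofs with non-negative amplitudes \cite{JW,BFM}. There the form of the superposition is
enforced with the help of a promise on the proof. Here it is enforced by a tree of controlled swaps,
which resembles a quantum random access memory \cite{GLM}.

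\begin{lemma}\label{lem:tree}
$|\lambda(H_{\rm tree})+\OPT|\le\delta$.
\end{lemma}

\begin{proof}
For the upper bound on $\lambda(H_{\rm tree})$, set the extra qubits to an optimal assignment $z$ and
put every record at $x$ in the state
\[
|\phi_x\ra=2^{-(m-|x|)/2}\sum_y|y,\pi(xy),z_{xy}\ra .
\]
Since $|\phi_x\ra=(|0\ra|\phi_{x0}\ra+|1\ra|\phi_{x1}\ra)/\sqrt2$ for internal $x$, this product state
is fixed by all $F_x$ and $C_x$. It is annihilated by all $N_i$. The first bits of the records of $x$
are independent and unbiased, so $\la\calE(B_x)\ra\le\la\bar Z_x^2\ra=1/k$. Thus
$\kappa\la H_{\rm pen}\ra\le\kappa m/k\le\delta$. The operator $S$ maps $|i,\pi(i),z_i\ra$ to
$|\pi(i),i,1-z_i\ra$, which occurs in the state of the root record exactly when $z_i\ne z_{\pi(i)}$.
Hence $\la S\ra=\OPT$.

For the lower bound, let $\psi$ be any unit vector and put $\mathcal{V}=\la\psi|H_{\rm pen}|\psi\ra$.
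If $\kappa\mathcal{V}\ge1$ the energy is non-negative, so assume $\mathcal{V}<1/\kappa$. Measure all
qubits of $\psi$ in the standard basis, and use the names of the registers for their outcomes. Let
$\calD_x$ be the distribution of the pair $(z,\,xR_{x,1})$, where $xR_{x,1}$ is the record with the
prefix $x$ attached. Let $\calD_x^*$ be the distribution of $(z,\,(i,\pi(i),z_i))$, where $i$ is a
uniformly random leaf below $x$, chosen independently of $z$. Let $\tau_x$ be the total variation
distance between $\calD_x$ and $\calD_x^*$. At a leaf,
\begin{equation}\label{eq:leaf}
\tau_i\le\Pr[N_i\ne0]\le\la N_i\ra^{1/2}.
\end{equation}

Now let $x$ be internal. Let $a_j$ be the first bit of $R_{x,j}$ and let $\nu_j$ be the distribution of
$(z,\,xa_jR_{xa_j,1})$. Recall that measuring unit vectors $\psi$ and $\psi'$ gives distributions at
distance at most $\|\psi-\psi'\|$. We make three comparisons.
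\begin{itemize}
\item[(i)] Measuring $F_x\psi$ instead of $\psi$ turns $\calD_x$ into $\nu_1$. Their distance is
therefore at most $\|(I-F_x)\psi\|$.
\item[(ii)] Measuring $C_x^{j-1}\psi$ instead of $\psi$ turns $\nu_1$ into $\nu_j$. So $\nu_1$ is
within $k\|(I-C_x)\psi\|$ of $\bar\nu=\frac1k\sum_j\nu_j$.
\item[(iii)] Given all outcomes, $\bar\nu$ reports the record of child $x0$ with probability
$(1+\bar Z_x)/2$, and that of $x1$ otherwise. So $\bar\nu$ is within $\EE|\bar Z_x|/2$ of
$(\calD_{x0}+\calD_{x1})/2$. This is at most $\|(I-B_x)\psi\|$, because
$|s|/2\le|1-e^{\mathrm{i}s}|$ for $|s|\le1$.
\end{itemize}
Since $\calD^*_x=(\calD^*_{x0}+\calD^*_{x1})/2$, we conclude that
\[
\tau_x\le\tfrac12(\tau_{x0}+\tau_{x1})+\la\calE(F_x)\ra^{1/2}+\la k^2\calE(C_x)\ra^{1/2}
+\la\calE(B_x)\ra^{1/2}.
\]
Iterate this from the root and use Eq.~(\ref{eq:leaf}). The distance $\tau$ at the root is then bounded
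by a sum of square roots whose weights $2^{-|x|}$ add up to $3m+1$. By the Cauchy--Schwarz inequality,
\[
\tau\le\sqrt{(3m+1)\mathcal{V}}\le2\sqrt{m/\kappa}=\delta^2/9 .
\]

Let $\Pi$ project onto the basis states in which the first record of the root equals
$(i,\pi(i),z_i)$ for some $i$. Let $\Pi'$ project onto those in which, in addition,
$z_i\ne z_{\pi(i)}$. Under the ideal distribution the first event is certain, and the second has
probability at most $\OPT$. Hence $\|(I-\Pi)\psi\|^2\le\tau$ and $\la\Pi'\ra\le\OPT+\tau$. The action
of $S$ described above shows that $\Pi S\Pi=\Pi'S\Pi'\le\Pi'$. Therefore
\[
\la S\ra\le\la\Pi S\Pi\ra+2\|(I-\Pi)\psi\|\le\OPT+3\sqrt\tau\le\OPT+\delta .
\]
As $H_{\rm pen}\ge0$, the lemma follows.
\end{proof}

\subsection{Perturbation Gadgets with Unequal Weights}

The terms of $H_{\rm tree}$ act on up to $\poly(m)$ qubits, and we must simplify them while losing only
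a factor $\poly(m)$ in relative accuracy. The usual analysis of gadgets \cite{KKR,OT} loses a power of
the system size. Bravyi, DiVincenzo, Loss and Terhal \cite{BDLT} avoided this loss by allowing an
extensive error, but their overhead grows exponentially with the locality. The next lemma follows their
method of proof. It allows arbitrary weights, and it allows the strong part of a gadget to act on the
original qubits, so that a whole circuit can be handled in one step.

Let $H=\sum_j\omega_jh_j$ with $\omega_j\ge0$, where $h_j$ acts on a set of qubits $\Lambda_j$. A
\emph{gadget} for $h_j$ with parameter $\mu\ge1$ consists of a register of new qubits, Hermitian
operators $K_j,V_j$ acting on this register and $\Lambda_j$, and a Hermitian operator $T_j$ acting on
$\Lambda_j$. All three must have norm at most $\mu$. With $P_j$ the projector onto the all-zero state of
the new register, we require
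\[
K_jP_j=0,\qquad K_j\ge(I-P_j)/\mu,\qquad P_jV_jP_j=0,\qquad h_j=T_j-\Sigma_j ,
\]
where $\Sigma_j=\la0|V_jK_j^{-1}V_j|0\ra$ acts on $\Lambda_j$ and the inverse is taken on the range of
$I-P_j$. A term that is to be left unchanged has an empty register, $K_j=V_j=0$ and $T_j=h_j$.

\begin{lemma}\label{lem:gadget}
Suppose that each $h_j$ has a gadget with parameter $\mu$, and that each $\Lambda_j$ meets at most
$\mu$ of the sets $\Lambda_i$, itself included. For $0<\theta\le1/(2\mu^2)$ put
$g_j=\theta^{-2}K_j+\theta^{-1}V_j+T_j$. Then
\[
\Big|\lambda\Big(\sum_j\omega_jg_j\Big)-\lambda(H)\Big|\le14\,\theta\mu^{10}\sum_j\omega_j .
\]
\end{lemma}

\begin{proof}
We first bound a single $g_j$ from below, omitting the index $j$. Split a unit vector as
$\chi=\chi_0+\chi_1$ with $\chi_0=P\chi$. Put $\alpha=\theta^{-1}\|K^{1/2}\chi_1\|$ and
$\beta=\|K^{-1/2}V\chi_0\|$. Then $\la\chi|\Sigma|\chi\ra\ge\beta^2$ and $\beta^2\le\mu^3$. Also
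$\theta^{-1}|\la\chi_1|V|\chi_0\ra|\le\alpha\beta$ and
$\theta^{-1}|\la\chi_1|V|\chi_1\ra|\le\theta\mu^2\alpha^2$. Therefore
\[
\la\chi|g-h|\chi\ra\ge(1-\theta\mu^2)\alpha^2-2\alpha\beta+\beta^2
\ge-\frac{\theta\mu^2\beta^2}{1-\theta\mu^2}\ge-2\theta\mu^5 .
\]
Summing the operator inequalities $g_j\ge h_j-2\theta\mu^5$ gives the lower bound.

For the upper bound let $\Omega$ be a ground state of $H$ with all new qubits set to zero. Define
\[
G_j=-K_j^{-1}V_jP_j,\qquad \Xi=\sum_j(G_j-G_j^\dagger),
\]
and take $e^{\theta\Xi}\Omega$ as a trial state. Each summand of $\Xi$ is anti-Hermitian and has norm at
most $\mu^2$. If $O$ acts on $\Lambda_j$ and the $j$-th register, the $r$-fold commutator
$[\cdots[O,\Xi],\ldots,\Xi]$ expands into at most $r!\,\mu^r$ non-zero terms, each of norm at most
$(2\mu^2)^r\|O\|$. So the Taylor expansion of $e^{-\theta\Xi}Oe^{\theta\Xi}$ through order $r-1$ has an
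error of norm at most $(2\mu^3\theta)^r\|O\|$.

We expand $K_j$ through second order, $V_j$ through first order and $T_j$ through zeroth order. The
total error in $g_j$ is at most $\theta(8\mu^{10}+4\mu^7+2\mu^4)\le14\,\theta\mu^{10}$. To evaluate the
retained terms in the state $\Omega$, note that $K_j\Omega=0$, that $\Xi\Omega=\sum_iG_i\Omega$, and that
$G_i\Omega$ lies in the range of $P_j$ for $i\ne j$. This gives
$\la K_j\ra=\la[K_j,\Xi]\ra=\la V_j\ra=0$ and
\[
\tfrac12\la[[K_j,\Xi],\Xi]\ra=\la G_j^\dagger K_jG_j\ra=\la\Sigma_j\ra,\qquad
\la[V_j,\Xi]\ra=2\,\mathrm{Re}\la V_jG_j\ra=-2\la\Sigma_j\ra .
\]
The retained terms thus add up to $\la T_j-\Sigma_j\ra=\la h_j\ra$, as required.
\end{proof}

We need three kinds of gadget. In each case $T=h+\Sigma$.

\paragraph{The chain gadget.}
This is a form of Feynman's clock \cite{Feynman} that is empty most of the time. Let
$U=U_\ell\cdots U_1$ be a circuit on the original qubits, and let $A,B$ be Hermitian operators on them.
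Take new qubits $0,\ldots,\ell$ with lowering operators $\sigma^-_t=|0\ra\la1|_t$ and occupation
numbers $n_t=|1\ra\la1|_t$, and put
\[
K=n_0+n_\ell+\sum_{t=1}^\ell(\sigma^-_t-U_t\sigma^-_{t-1})^\dagger(\sigma^-_t-U_t\sigma^-_{t-1}),
\qquad V=AX_0+BX_\ell .
\]
Clearly $KP=0$. For any vector $\chi$ the triangle inequality gives
\[
\|\sigma^-_t\chi\|\le\|\sigma^-_0\chi\|+\sum_{s=1}^t\|(\sigma^-_s-U_s\sigma^-_{s-1})\chi\|
\le\sqrt{(\ell+1)\la\chi|K|\chi\ra}.
\]
Hence $I-P\le\sum_tn_t\le(\ell+1)^2K$. The operator $K$ conserves $\sum_tn_t$, and $V$ maps the empty
chain to states with one excitation. On such states, undoing $U_t\cdots U_1$ when the excitation is at
$t$ turns $K$ into the tridiagonal matrix of size $\ell+1$ with $2$ on the diagonal and $-1$ next to it.
Its inverse has corner entries $(\ell+1)/(\ell+2)$ on the diagonal and $1/(\ell+2)$ off it. Therefore
\begin{equation}\label{eq:chain}
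\Sigma=\frac{(\ell+1)(A^2+B^2)+BUA+AU^\dagger B}{\ell+2}.
\end{equation}
With $A=I$ and $B=-\alpha(\ell+2)I$ we obtain a gadget for $\alpha(U+U^\dagger)$. Taking instead all
$U_t=I$, $A=A_1$ and $B=-\frac12\alpha(\ell+2)A_2$, where $A_1,A_2$ are Pauli operators on two different
qubits, we obtain a gadget for $\alpha A_1A_2$. We call the latter a \emph{wire}. In both cases $T$ is a
multiple of the identity and $\mu=\poly(\ell,|\alpha|)$. A long-range gadget serving the same purpose as
the wire was given by Apel and Baspin \cite{AB}.

\paragraph{The locality gadget.}
This is a variant of the $3$-to-$2$-local gadget of \cite{OT}. Let $h=\alpha A_1A_2C$ be a multiple of a
Pauli string on $s\ge3$ qubits, where $A_1$ and $A_2$ act on one qubit each and $C$ acts on the rest.
Take one new qubit and put
\[
K=(2I+C)\otimes|1\ra\la1|,\qquad V=(A_1+\tfrac32\alpha A_2)\otimes X .
\]
Then $\Sigma=\frac13(A_1+\frac32\alpha A_2)^2(2I-C)$, so $T$ is a linear combination of $I$, $C$ and
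$A_1A_2$. Every Pauli string in the gadget acts on at most $s-1$ qubits.

\paragraph{The subdivision and cross gadgets.}
These are due to Oliveira and Terhal \cite{OT}. Take one new qubit, $K=|1\ra\la1|$ and $V=M\otimes X$, so
that $\Sigma=M^2$. Let $A_1,\ldots,A_4$ be Pauli operators on four different qubits. For
$h=\alpha A_1A_3$ choose $M=A_1-\frac\alpha2A_3$. Then $T$ is a multiple of the identity, and the edge
has been subdivided. For $h=\alpha A_1A_3+\beta A_2A_4$ choose
$M=A_1-\frac\alpha2A_3+A_2-\frac\beta2A_4$. Then $T$ is a linear combination of $I$, $A_1A_2$, $A_2A_3$,
$A_3A_4$ and $A_4A_1$. The two diagonals of a quadrilateral have been replaced by its four sides and four
spokes to the new qubit.

\subsection{The Reduction to a Planar Graph}

Call a Hamiltonian \emph{admissible} if, up to a known additive constant, it equals
$\sum_j2^{-|x_j|}h_j$, where each term has an \emph{owner} $x_j$ in the tree, each qubit has a
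\emph{home} in the tree, and the following conditions hold.
\begin{itemize}
\item[(a)] Each node owns $\poly(m)$ terms. Each $h_j$ has norm $\poly(m)$ and acts on $\poly(m)$ qubits.
\item[(b)] Each qubit is acted on by $O(1)$ terms.
\item[(c)] A term acts only on qubits whose homes are within distance $2$ of its owner.
\end{itemize}
The Hamiltonian $H_{\rm tree}$ is admissible. Each of its terms is either a multiple of a Pauli string on
at most two qubits or has the form $\alpha(U+U^\dagger)$, where $U$ is one of $F_x,C_x,B_x,S$.

In an admissible Hamiltonian the weights add up to $\poly(m)$, because the tree has $m+1$ levels. Each
term overlaps $\poly(m)$ others. Thus, if all gadgets have parameter $\poly(m)$, Lemma~\ref{lem:gadget}
with $\theta=1/\poly(m)$ changes the ground-state energy by at most $\delta$. We call such an application
a \emph{round}. After a round we expand the gadgets into Pauli strings. The owner of the replaced term
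becomes the owner of these strings and the home of the new qubits. The result is again admissible,
provided that each gadget puts only $O(1)$ strings on any one qubit. We perform seven rounds, so all
polynomials have bounded degree.

\paragraph{Round 1: circuits.}
Each of $F_x,C_x,B_x,S$ is a product of $\poly(m)$ gates on at most three qubits, namely controlled
swaps, swaps and one-qubit gates. As in \cite{OT}, we can arrange that each qubit takes part in only a
few gates. After each gate, swap each of its qubits with a fresh qubit and let later gates act on the
new location. At the end, undo all these swaps in reverse order. The new circuit implements $U\otimes I$,
whatever the state of the fresh qubits, and touches every qubit at most five times. The fresh qubits get
the owner of the term as their home. Now replace each term $\alpha(U+U^\dagger)$ by its chain gadget. All
resulting Pauli strings act on at most five qubits. Round their coefficients to rational numbers of
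$O(m)$ bits, at a further total cost of at most $\delta$.

\paragraph{Rounds 2--4: locality.}
Apply the locality gadget to every string on more than two qubits, three times in succession. The
Hamiltonian is now $2$-local.

\paragraph{Round 5: wires.}
Draw the binary tree in the plane without crossings, and place the qubits in small discs around their
homes. Draw each two-qubit string as a simple polygonal curve with $O(1)$ segments that closely follows
the tree path between the two homes. Put the curves in general position. By (c), two curves can cross
only if their owners are within distance $4$. By (a), each curve therefore has $\poly(m)$ crossings.

Replace every two-qubit string by a wire of length $\poly(m)$. Place the qubits of the wire along the
curve so that every crossing lies between two consecutive wire qubits, with at most one crossing in each
such gap. Consecutive wire qubits are coupled by two strings, $XX$ and $YY$, which we draw side by side.
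Every curve is now crossed either not at all or exactly twice.

\paragraph{Round 6: subdivision.}
Subdivide each crossed curve at a point between its two crossings. Every curve now has at most one
crossing. Two curves that cross come from different wires, so they have four distinct endpoints.

\paragraph{Round 7: crossings.}
Merge each pair of crossing strings into one term with the owner of either of them. Their weights differ
by a factor of at most $16$, which we absorb into a coefficient. Conditions (a) and (b), which are all
that Lemma~\ref{lem:gadget} needs, still hold. Apply the cross gadget and put its new qubit at the
crossing point. The four halves of the old curves become the spokes, and they have no crossings. Each
side of the quadrilateral can be drawn alongside two consecutive spokes without creating a crossing.

\medskip
We are now ready to finish the proof of Theorem~\ref{thm:hard}. After collecting terms, the final
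Hamiltonian is $H+E_0I$, where $E_0$ is a known number and $H$ has the form~(\ref{eq:H}) on a planar
graph. By (b) its degree is bounded by an absolute constant $\Delta$. It has $n$ qubits with
$2^m\le n\le2^m\poly(m)$, and it can be constructed in time $\poly(2^m)$. Lemma~\ref{lem:tree}, the seven
rounds and the rounding of coefficients give
\[
|\lambda(H)+E_0+\OPT|\le9\delta .
\]
By (a) we have $\|H\|\le\poly(m)\le\delta m^c$ for a suitable constant $c$. An estimate of $\lambda(H)$
with relative error $\epsilon=(\log_2n)^{-c}\le m^{-c}$ thus has absolute error at most $\delta$. It
determines $\OPT$ within $10\delta$, which is NP-hard.

For this $\epsilon$ and $\gamma=1/(2c)$ we have $2^{2^{\epsilon^{-\gamma}}}=2^{2^{\sqrt{\log_2n}}}
=2^{n^{o(1)}}$. A scheme with running time $2^{2^{\epsilon^{-\gamma}}}\poly(n)$ would therefore decide
3-SAT formulas of size $s$ in time $2^{s^{o(1)}}$. This contradicts ETH and completes the proof.

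\section{Discussion}

Theorem~\ref{thm:hard} shows that the bound on the couplings in \cite{Berg} is essential. A scheme for
arbitrary couplings with running time $n^{\poly(1/\epsilon)}$ would put NP in quasi-polynomial time. The
same reduction excludes quantum algorithms with running time $2^{2^{\epsilon^{-\gamma}}}\poly(n)$, unless
a quantum computer can decide 3-SAT in time $2^{s^{o(1)}}$. The second exponential needs quantum spins,
widely varying couplings and a rapidly growing graph at the same time. It disappears for classical spins
\cite{BBT} and for comparable couplings \cite{Berg}. It also disappears on the square lattice, which can
be cut into blocks of $O(1/\epsilon^2)$ qubits whatever the couplings are.

The algorithm actually achieves an absolute error $O(\epsilon D)$. It therefore also gives a PTAS for
weighted Quantum Max-Cut on planar and minor-free graphs, whose optimum is at least a constant fraction
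of the total edge weight.

Two questions remain. First, our bounds agree on the height of the tower of exponentials but not on the
power of $1/\epsilon$ at its top. The constant $\gamma$ produced by the gadgets is small, and we have not
tried to optimize it. Second, Theorem~\ref{thm:ptas} covers the trees and stars with arbitrary couplings
that were singled out in \cite{BBT}, but the hard instances of Theorem~\ref{thm:hard} are trees of blocks
with $\poly(\log n)$ qubits each. We do not know whether a single exponential suffices when the
interaction graph of the qubits is itself a tree.

\end{document}
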